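# Faster Algorithms for Guarding a Terrain with Two Watchtowers, and a Matching Lower Bound for the Continuous Case

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-watchtower problem asks for two vertical towers of minimum common height whose tips together see a given $x$-monotone polygonal chain with $n$ edges. Agarwal, Bereg, Daescu, Kaplan, Ntafos, Sharir, and Zhu (Algorithmica 2010) solved the *continuous* version, where the towers may stand anywhere, in $\tilde O(n^3)$ time, and the *discrete* version, where they must stand at vertices, in $\tilde O(n^2)$ time. We solve the continuous version in $\tilde O(n^2)$ expected time, and we prove that the exponent 2 is optimal under the Strong Exponential Time Hypothesis. For the discrete version, we obtain $O(n^{5/3+\varepsilon})$ expected time.

## 1 Introduction

*Watchtower* problems are a classical family of visibility problems in computational geometry. A *terrain* $T$ is an $x$-monotone polygonal chain with $n$ edges. Two points *see* each other if no point of the segment joining them is strictly below $T$. We want to erect vertical towers on $T$, as short as possible, so that every point of $T$ is seen from the tip of some tower.

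For one tower, near-linear time is known even for polyhedral terrains [16, 19]. For two towers, the known bounds are much larger. (Throughout, $\tilde O$ suppresses polylogarithmic factors, and $\varepsilon>0$ is an arbitrarily small constant.)

**The continuous two-watchtower problem.** Here the two bases are arbitrary points of $T$, and we minimize the common height. Bespamyatnikh, Chen, Wang, and Zhu [8] gave an $O(n^4\log^2 n)$-time algorithm. Agarwal et al. [2] improved this to $O(n^3\alpha(n)\log^3 n)$. To our knowledge, the cubic bound has stood since, and no quadratic lower bound was known.

**The discrete two-watchtower problem.** Here both bases must be vertices. The $O(n^3\log^2 n)$ bound of Bespamyatnikh et al. [8] was lowered to $\tilde O(n^{2.688})$ by Ben-Moshe, Carmi, and Katz [6], and then to $O(n^2\log^4 n)$ by Agarwal et al. [2]. The last bound also holds for the *semi-continuous* version, where only one base must be a vertex.

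**Guards on a horizontal line.** If the guards share an altitude, rather than a height above the ground, the problem is easier. Kang, Kim, and Ahn [14] recently solved this variant for two guards in $O(n\log n)$ time.

### 1.1 The Cell-by-Cell Approach

Call a pair of edges a *cell*. For a fixed height, one can decide in near-linear time whether towers on the two edges of a cell can guard $T$. Trying all $\Theta(n^2)$ cells and applying parametric search gives the cubic bound of [2].

Two things make it difficult to skip cells. The towers may share many of the edges between them, each seeing only a part. Moreover, either tower may be responsible for terrain behind the other.

### 1.2 New Results

We obtain three results.

1. We solve the continuous problem in $\tilde O(n^2)$ expected time (Section 4). The decision algorithm tests only $\tilde O(n)$ cells. Its main ingredient is an elimination rule: given two candidate edges for the right tower, one of them can be discarded for half of the candidate edges for the left tower (Section 3).

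2. We solve the discrete problem in $O(n^{5/3+\varepsilon})$ expected time (Section 5), by implementing the same rule with a data structure.

3. We show that an $O(n^{2-\varepsilon})$-time algorithm for the continuous problem would refute the Strong Exponential Time Hypothesis (SETH) (Section 6).

Under SETH, the exponent of the continuous problem is therefore exactly 2, and the discrete problem is strictly easier. We do not determine the exponent of the discrete version, and we do not improve the semi-continuous one.

Quadratic lower bounds in geometry have traditionally rested on 3SUM [12]. That hypothesis has now been refuted [5], and Fischer [11] has recovered many of those bounds from a hypothesis about arithmetic progressions. Our reduction starts directly from $k$-SAT.

Our algorithms are Las Vegas. They run on a real RAM that can manipulate semi-algebraic sets of constant complexity in constant time.

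## 2 Visibility and Optimization Tools

Let $v_0,\dots,v_n$ be the vertices of $T$ from left to right, and let $e_k$ be the *open* edge $v_{k-1}v_k$. For points, $a<b$ compares $x$-coordinates. For sets, $X<X'$ means that every element of $X$ is less than every element of $X'$, which holds vacuously if either is empty. We write $T[a,b]$ for the part of $T$ between the $x$-coordinates of $a$ and $b$.

A *guard* is any point on or above $T$. For a given height $h$, let $g_i=v_i+(0,h)$, and let $\Gamma_i$ be the closed segment $g_{i-1}g_i$.

### 2.1 Hidden Sets

We use three elementary facts.

- **(V1)** If $a$ sees $c$, and a point $b$ with $a\le b\le c$ is on or above $ac$, then $b$ sees $a$ and $c$.
- **(V2)** Let $a<b<c<d$, with $b$ on or below $ac$ and $c$ on or below $bd$. If $a$ sees $c$ and $b$ sees $d$, then $a$ sees $d$. Indeed, the chain $abcd$ is convex, so $ad$ lies on or above both $ac$ and $bd$. (This is a form of the well-known *order claim* [7].)
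- **(V3)** A guard strictly below the line of $e_k$ sees no point of $e_k$. A guard sees all of a subchain $T[a,b]$ iff it lies on or above the lines of the subchain's edges and sees the point of the subchain nearest to it in $x$-coordinate.

Let $L(p)$ and $R(p)$ be the sets of terrain points hidden from a guard $p$ on its left and on its right. Visibility is a closed relation, so these sets are open in $T$. In particular, if two of them intersect, they intersect on an open edge. By (V3), $L(p)\cap e_k$ is a suffix of $e_k$, and $R(p)\cap e_k$ is a prefix.

Two guards $p\le q$ guard $T$ iff

$$L(p)\cap L(q)=\emptyset,\qquad R(p)\cap L(q)=\emptyset,\qquad R(p)\cap R(q)=\emptyset .$$

We call $p$ and $q$ *partners* if the middle condition holds, that is, if together they see everything between them.

Write $q\preceq_k^+ q'$ if $L(q)\cap e_j\subseteq L(q')$ for all $j\ge k$. Write $q\preceq_k^- q'$ if the same inclusion holds for all $j\le k$. The next lemma plays a role similar to that of the pseudo-disk property in the discrete 2-center algorithm of Agarwal, Sharir, and Welzl [3].

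**Lemma 1.** *Let $q<q'$ be guards.*

*(a) $L(q)\setminus L(q')<L(q')\setminus L(q)$, and $R(q)\setminus R(q')<R(q')\setminus R(q)$.*

*(b) For every $k$, we have $q\preceq_k^+q'$ or $q'\preceq_k^-q$.*

*Proof.* (a) Suppose that $x\in L(q)\setminus L(q')$, $x'\in L(q')\setminus L(q)$, and $x'<x$. Then $x'<x<q<q'$, the guard $q$ sees $x'$, and $q'$ sees $x$. By (V1), $q$ is below $xq'$. The terrain point $x$ is on or below $x'q$. By (V2), $q'$ sees $x'$, a contradiction. The statement for $R$ follows by reflection.

(b) If both relations fail, then $L(q)\setminus L(q')$ meets an edge of index at least $k$, and $L(q')\setminus L(q)$ meets an edge of index at most $k$. By (a), both edges are $e_k$. This is impossible, since two suffixes of $e_k$ are nested. ∎

### 2.2 Testing One Cell

**Fact 2** (see [17]). *The upper envelope of $m$ univariate partial functions of constant complexity, with ties broken by fixed priorities, has $\tilde O(m)$ pieces and can be computed in $\tilde O(m)$ time.*

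We mostly use the following consequence. Suppose that $m$ planar sets of constant complexity each meet every vertical line in an interval. Then their intersection, and its projection on the first axis, can be computed in $\tilde O(m)$ time. To do so, take the envelopes of the lower ends and of the upper ends, giving priority to excluded ends, and discard the abscissae where some interval is empty.

The *horizon line* from a point $w$ over a set on its left is the line through $w$ of largest slope that lies on or above the set. For a set on its right, we take the smallest slope.

Fix an edge $e_i$ and consider a guard $p$ with $v_{i-1}\le p\le v_i$. It sees the whole closed edge. It sees a terrain point $x>v_i$ iff it lies on or above the horizon line from $x$ over $T[v_i,x]$. This line touches the upper hull of $T[v_i,x]$ at a vertex left of $x$. As $x$ moves right along an edge, that vertex moves back through the vertices deleted by Graham's scan. Points $x<v_{i-1}$ are symmetric.

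Thus, in $O(n)$ time, we can cut $T$ into $O(n)$ open *pieces*, each within an edge, with two properties:

- On each piece, "$p$ sees $x$" is a condition of constant complexity in $(p,x)$.
- For fixed $x$, it is a closed halfplane condition on $p$, or is always true.

When guards above several edges are involved, we use the common refinement. The endpoints of the pieces may be ignored, because hidden sets are open and visibility is closed.

The following test is essentially that of [2].

**Lemma 3.** *Given $h$, $i$, and $j$, we can decide in $\tilde O(n)$ time whether some $p\in\Gamma_i$ and $q\in\Gamma_j$ with $p\le q$ guard $T$. For $i<j$, we can also decide in this time whether some such pair are partners.*

*Proof.* For each piece, consider the pairs $(p,q)\in\Gamma_i\times\Gamma_j$ with $p\le q$ that together see it. This set has constant complexity, by quantifier elimination. For fixed $p$ it is an interval of $\Gamma_j$, being an intersection of halfplane conditions. Apply Fact 2. For partners, use only the pieces between $v_i$ and $v_{j-1}$. ∎

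### 2.3 Reducing Optimization to Decision

The next lemma rests on the fact that a randomly ordered sequence has few prefix minima, as in Chan's optimization technique [9]. Like Chan and Huang [10], we randomize over objects rather than over pairs, so the oracle is only ever called on product sets.

**Lemma 4.** *Let $h(i,j)\in[0,H]$ be an $O(n)\times O(n)$ matrix. Suppose that one entry can be evaluated in time $E$. Suppose also that, given index sets $I,J$ and a value $0<h\le H$, we can decide in time $D\ge n$ whether some entry in $I\times J$ is smaller than $h$. Then a minimum entry can be found in $\tilde O(D+E)$ expected time.*

*Proof.* To minimize one row, order the columns randomly and start with the current value $H$. By binary search over prefixes, find the first column whose entry is smaller than the current value. Evaluate that entry, make it the current value, and repeat. Every evaluated entry is a strict prefix minimum, so the expected number of rounds is $O(\log n)$.

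To minimize the matrix, do the same with a random order of the rows, using row minimization in place of evaluation. ∎

For us, $h(i,j)$ is the optimal height when the left tower stands on edge $i$ and the right tower on edge $j$. In the discrete case, $i$ and $j$ index vertices. Let $H$ be twice the width of $T$ times its largest absolute slope. By (V3), any single tower of height $H$ sees all of $T$. We set $h(i,j)=H$ if the required left-to-right order is impossible.

Our decision algorithms test whether some entry is *at most* $h$, and they branch only on conditions of constant complexity in $h$. The strict test is obtained by running them infinitesimally below $h$. In particular, they may assume that $h>0$.

## 3 Finding Partners

We first deal with the terrain between the towers.

**Subproblem 5.** *We are given $m$ rows and $m'$ columns, which are either all segments $\Gamma_i$ or all points $g_i$. Every row lies weakly to the left of every column. Decide whether some point of a row has a partner in some column.*

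### 3.1 Keys

Fix a *pivot* $g_i$. For a set $X$ of terrain points right of $v_i$, let $\varphi(X)$ be the least $y\ge0$ such that $v_i+(0,y)$ sees all of $X$. For a guard $q\ge g_i$, define

$$\varphi_k(q)=\varphi(L(q)\cap e_k),\qquad \operatorname{key}(q)=\max_{k>i}\,(\varphi_k(q),k),$$

where pairs are compared lexicographically. Then $g_i$ and $q$ are partners iff the first coordinate of $\operatorname{key}(q)$ is at most $h$.

**Lemma 6.** *Let $p$ be a guard, $z\in T$, and $X\subseteq T$, with $v_i<p<z<X$. If $p$ sees all of $X$ but not $z$, then $\varphi(X)<\varphi(\{z\})$ or $\varphi(X)=0$.*

*Proof.* Let $o=v_i+(0,\varphi(\{z\}))$. By (V1), $p$ is strictly below $oz$. Let $z^+$ be the lowest point vertically above $z$ that $p$ sees. Since $z^+\ne z$, the segment $oz^+$ is strictly above $T$, except possibly at $o$.

If $o\ne v_i$, lower $o$ slightly, so that it still sees $z^+$ and $p$ is still below $oz^+$. For every $x\in X$, the segment $px$ passes through or above $z^+$. Applying (V2) to $o,p,z^+,x$ shows that $o$ sees $x$. ∎

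The next lemma says that a comparison made at the pivot remains valid on one whole side of it.

**Lemma 7.** *Let $g_i\le q<q'$, where neither $q$ nor $q'$ is a partner of $g_i$. Let $(y,k)$ be the larger of their keys.*

*(a) Suppose that $\operatorname{key}(q)<\operatorname{key}(q')$, or that the keys are equal and $q\preceq_k^+q'$. Then every partner $p>g_i$ of $q'$ is a partner of $q$.*

*(b) Suppose that $\operatorname{key}(q')<\operatorname{key}(q)$, or that the keys are equal and $q'\preceq_k^-q$. Then every partner $p<g_i$ of $q$ is a partner of $q'$.*

*Proof.* Note that $y>h\ge0$.

(a) If the keys differ, then $\varphi_k(q)<y=\varphi_k(q')$, so $L(q')\cap e_k\not\subseteq L(q)$. By Lemma 1(b), $q\preceq_k^+q'$ holds in this case too.

Let $p>g_i$ be a partner of $q'$, and suppose that $z\in R(p)\cap L(q)\cap e_j$. Then $z\notin L(q')$, so $j<k$. Hence $X=L(q')\cap e_k$ lies right of $z$, and $p$ sees all of $X$. Lemma 6 gives the contradiction

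$$y=\varphi(X)<\varphi(\{z\})\le\varphi_j(q)\le y .$$

(b) In the same way, $q'\preceq_k^-q$ holds in both cases. Let $p<g_i$ be a partner of $q$, and suppose that $z\in R(p)\cap L(q')\cap e_j$. Then $z\notin L(q)$, so $j>k$. Since $(\varphi_j(q'),j)\le(y,k)$, we get $\varphi(\{z\})<y=\varphi_k(q)$.

Thus the guard $o=v_i+(0,\varphi(\{z\}))$ sees $z$ but misses some $x\in L(q)\cap e_k$. The guard $p$ sees $x$, being a partner of $q$. So $z\in R(p)\setminus R(o)$ and $x\in R(o)\setminus R(p)$, while $p<o$ and $x<z$. This contradicts Lemma 1(a). ∎

### 3.2 Comparing Two Columns

Let $f$ be a column left of a column $f'$, where neither contains a partner of the pivot. A *duel* reports a true statement among the following two:

- **(R)** Every guard $p>g_i$ with a partner in $f'$ has one in $f$.
- **(L)** Every guard $p<g_i$ with a partner in $f$ has one in $f'$.

We show that one of them always holds, and how to find it when the columns are segments.

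For each $j$ and $y$, the set $\{q\in f:\varphi_j(q)\le y\}$ is a closed interval, being an intersection of closed halfplane conditions. Hence the first coordinate of the key attains its minimum on $f$. So does the key itself, since its second coordinate takes finitely many values. Let $\kappa$ and $\kappa'$ be the minimum keys on $f$ and $f'$, attained on the sets $Z$ and $Z'$.

1. If $\kappa<\kappa'$, report (R). If $\kappa'<\kappa$, report (L).
2. If $\kappa=\kappa'=(y,k)$, check whether every $q'\in Z'$ has some $q\in Z$ with $q\preceq_k^+q'$. If so, report (R). Otherwise report (L).

**Correctness.** In case 1, apply Lemma 7 to a point of minimum key and an arbitrary point of the other column.

In case 2, suppose that the check succeeds. Lemma 7(a) applies to each $q'\in Z'$ together with its $q$. (If the two are a shared endpoint, there is nothing to prove.) It also applies to each $q'\in f'\setminus Z'$ together with any point of $Z$. So (R) holds.

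If the check fails, Lemma 1(b) gives a point $q'\in Z'$ with $q'\preceq_k^-q$ for all $q\in Z$. All other points of $f$ have larger keys than $q'$. So (L) holds by Lemma 7(b).

**Running time.** On $f$, the key is an upper envelope of $O(n)$ functions of constant complexity, one per piece, with ties broken by edge index. Fact 2 therefore gives $\kappa$ and $Z$, and likewise $\kappa'$ and $Z'$, in $\tilde O(n)$ time.

In case 2, $Z$ is an interval. Indeed, it is defined by $\varphi_j\le y$ for $j\le k$ and $\varphi_j<y$ for $j>k$, and each of these conditions defines an interval.

The relation $q\preceq_k^+q'$ is a conjunction of $O(n)$ conditions of constant complexity, one per piece. For fixed $q'$, each requires certain points to lie outside $L(q)$, so it defines an interval of values of $q$. By Fact 2, we can intersect these conditions with $q\in Z$, project onto the $q'$-axis, and compare the projection with $Z'$. The whole duel takes $\tilde O(n)$ time.

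### 3.3 The Search

Our recursion is an offline form of the folklore *Li Chao tree*, a relative of monotone matrix searching [4]. To *test* a row against a column is to check whether they contain partners. We answer yes as soon as a test succeeds, and no if none does.

> **Algorithm 1: Searching for partners**
>
> 1. If there are no rows or no columns, return.
> 2. Test the median row, $\Gamma_i$ or $g_i$, against every column. Take $g_i$ as the pivot.
> 3. While at least two columns remain, run a duel between two of them, $f$ left of $f'$. On (R), move $f'$ to a list $C_{\rm left}$. On (L), move $f$ to a list $C_{\rm right}$.
> 4. Test the one remaining column against every row.
> 5. Recurse on the rows before the median with $C_{\rm left}$, and on the rows after it with $C_{\rm right}$.

**Correctness.** If we get past line 2, the pivot has no partner in any column, so duels are applicable. Suppose that a point $p$ of a row after the median has a partner. Then $p>g_i$. Every duel preserves the invariant that $p$ has a partner in a remaining column or in $C_{\rm right}$. So line 4 succeeds or, by induction, line 5 does. Rows before the median are symmetric.

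**Running time.** Each row and each column enters at most one call on each of the $O(\log m)$ levels. Combining this with Lemma 3 and Section 3.2, we obtain:

**Lemma 8.** *Subproblem 5 can be solved with $\tilde O(m+m')$ tests and duels. For segments, this takes $\tilde O((m+m')n)$ time.*

## 4 The Continuous Problem

Given $h$ and index sets $I,J$, we must decide whether $T$ is guarded by some pair $p\le q$ with $p\in\bigcup_{i\in I}\Gamma_i$ and $q\in\bigcup_{j\in J}\Gamma_j$. It remains to account for the terrain outside the towers.

### 4.1 Towers That Do Not See Each Other

Let $N^-(p)$ and $N^+(p)$ be the sets of indices of the edges that meet $L(p)$ and $R(p)$, respectively. Two nonempty suffixes of an edge intersect, as do two nonempty prefixes. So Lemma 1(a) gives, for tips $p\le q$,

$$L(p)\cap L(q)=\emptyset\iff N^-(p)<N^-(q),\qquad R(p)\cap R(q)=\emptyset\iff N^+(p)<N^+(q). \tag{1}$$

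Call a pair $p\le q$ *split* if both conditions in (1) hold and also $N^-(q)<N^+(p)$. Every split pair guards $T$.

**Lemma 9.** *If $p<q$ guard $T$ and do not see each other, then the pair is split.*

*Proof.* Take the lowest line parallel to $pq$ that is on or above $T[p,q]$. It is strictly above $p$ and $q$, and it touches $T$ at a vertex $u$ with $p<u<q$.

This vertex hides $T[p,u]\setminus\{u\}$ from $q$, so $p$ sees that part. Likewise $q$ sees $T[u,q]\setminus\{u\}$. Hence the edges in $N^-(q)$ lie left of $u$, and those in $N^+(p)$ lie right of $u$. ∎

We can search for a split pair in $\tilde O(n^2)$ time. For each $i$ and $k$, the points of $\Gamma_i$ that see all of $e_k$ form an interval. For fixed $i$, all these intervals are obtained from the pieces in $O(n)$ time. Their endpoints, together with those of $\Gamma_i$, cut $\Gamma_i$ into $O(n)$ points and open intervals on which $N^-$ and $N^+$ are constant. A sweep computes the minima and maxima of these sets, with $\min\emptyset=\infty$ and $\max\emptyset=-\infty$.

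Choose one representative from each part. Passing to representatives preserves weak left-to-right order, so it preserves split pairs. Being split consists of four comparisons between a number attached to $p$ and a number attached to $q$. This is a dominance problem on $O(n^2)$ points in four dimensions, which range trees solve in $\tilde O(n^2)$ time.

### 4.2 Towers That See Each Other

A *tangent* is a line that passes through a point $u\in T\setminus\{v_0,v_n\}$ and lies on or above $T$ near $u$. In particular, the line of every edge is a tangent. Call a pair of guards *exposed* if no tangent passes strictly above both.

Part (c) below is the reason for this definition. It lets us verify partnership on one pair and exposure on a different pair.

**Lemma 10.** *Let $p\le q$ be tips.*

*(a) If $p$ and $q$ guard $T$ and see each other, then they are exposed.*

*(b) If $p$ and $q$ are exposed partners, then they guard $T$.*

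*(c) Let $p\le p'\le q'\le q$, where $p,q$ are partners and $p',q'$ are exposed. Then some pair in $\{p,p'\}\times\{q,q'\}$ guards $T$.*

*Proof.* (a) Suppose that a tangent $\ell$ at $u$ is strictly above both. Then $p\le u\le q$ is impossible, because $u$ would block $pq$. If $u<p$, the edge immediately left of $u$ has slope at least that of $\ell$. Its line is therefore strictly above $p$ and $q$, and by (V3) neither sees that edge. The case $u>q$ is symmetric.

(b) Suppose that $x\in L(p)\cap L(q)$. The horizon line from $x$ over $T[x,q]$ is strictly above both $p$ and $q$. It touches $T$ at some point strictly between $x$ and $q$, so it is a tangent, a contradiction. Symmetrically, $R(p)\cap R(q)=\emptyset$.

(c) If $p,q$ are exposed, we are done by (b). Otherwise, there is a tangent $\ell$ strictly above $p$ and $q$ that is also on or above all of $T[p,q]$. Indeed, if $p$ sees $q$, any tangent strictly above both will do. If not, take the line from the proof of Lemma 9.

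Since $p',q'$ are exposed, one of them is on or above $\ell$. By symmetry, assume that $p'$ is, so $p'\ne p$. Let $z$ be a terrain point with $p'<z<q$ that $p$ sees. The segment $pz$ is on or below $\ell$, so $p'$ sees $z$ by (V1). Hence $p'$ and $q$ are partners.

Now repeat the argument with $p'$ in place of $p$. Either $p',q$ are exposed, or $q$ is replaced by $q'$. In both cases we reach exposed partners, and (b) applies. ∎

Call a cell $(i,j)\in I\times J$ with $i<j$ *exposed* if $\Gamma_i\times\Gamma_j$ contains an exposed pair. We find all exposed cells as follows.

Let $U_\tau$ be the set of points on or above all tangents of slope at least $\tau$. Define $D_\tau$ in the same way for slopes at most $\tau$. Two tips $p\le q$ are exposed iff $p\in U_\tau$ and $q\in D_\tau$ for some $\tau$. The "if" direction is immediate. For the converse, take $\tau$ to be the slope of $pq$, or any value if $p=q$.

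Put

$$A_i=\{\tau:\Gamma_i\cap U_\tau\ne\emptyset\},\qquad B_j=\{\tau:\Gamma_j\cap D_\tau\ne\emptyset\}.$$

These sets are intervals, since $U_\tau$ and $D_\tau$ are monotone in $\tau$. The tangents at one vertex or edge impose a condition of constant complexity on $(\tau,p)$, which is convex in $p$. So Fact 2 gives each $A_i$ and $B_j$ in $\tilde O(n)$ time. The cell $(i,j)$ is exposed iff $A_i\cap B_j\ne\emptyset$.

Finally, call a cell $(i,j)\in I\times J$ *deep* if some exposed cell $(i',j')$ satisfies $i<i'<j'<j$.

### 4.3 Combining the Cases

> **Algorithm 2: Deciding the continuous problem.** Answer yes iff one of these steps succeeds.
>
> 1. Look for a guarding pair in each cell of $I\times J$ with $j\in\{i-1,i\}$, using Lemma 3.
> 2. Look for a split pair.
> 3. Look for a guarding pair in each exposed cell that is not deep, using Lemma 3.
> 4. Look for partners in the deep cells, using Lemma 8.

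**Correctness.** Success in lines 1–3 exhibits a guarding pair. Success in line 4 implies one by Lemma 10(c), and its towers still have indices in $I$ and $J$.

Conversely, consider a guarding pair in a cell $(i,j)$. If $j\le i$, line 1 succeeds. If the tips do not see each other, line 2 succeeds by Lemma 9. Otherwise the cell is exposed by Lemma 10(a), so line 3 or line 4 succeeds.

**Running time.** Lines 1 and 2 take $\tilde O(n^2)$ time. Of two exposed cells with the same value of $i+j$, the outer one is deep. So line 3 tests at most $2n$ cells, in $\tilde O(n^2)$ time.

For line 4, let $\gamma(i)$ be the least $j'$ over all exposed cells $(i',j')$ with $i'>i$, or $\infty$ if there are none. The function $\gamma$ is nondecreasing, $\gamma(i)>i$, and a cell $(i,j)$ is deep iff $j>\gamma(i)$.

We partition the deep cells into rectangles. For the median row $i$, take the rows $\le i$ with the columns $>\gamma(i)$. Then recurse on the rows $<i$ with the columns $\le\gamma(i)$, and on the rows $>i$ with the columns $>\gamma(i)$. Each rectangle is an instance of Subproblem 5, and the rectangles have $O(n\log n)$ rows and columns in total. So line 4 takes $\tilde O(n^2)$ time.

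**Theorem 11.** *The continuous two-watchtower problem can be solved in $\tilde O(n^2)$ expected time.*

*Proof.* Apply Lemma 4. Algorithm 2 gives $D=\tilde O(n^2)$.

To evaluate one entry, use Megiddo's sequential parametric search [15]. That is, simulate the test of Lemma 3 at the unknown optimum of the cell, and resolve each of its $\tilde O(n)$ branches by $O(1)$ ordinary runs of the same test. This gives $E=\tilde O(n^2)$. A last run of the test on the best cell yields the towers. ∎

## 5 The Discrete Problem

For two fixed vertices, the optimal height is the maximum, over the $O(n)$ pieces, of the least height that covers the piece. So $E=O(n)$ in Lemma 4, and we only need a decision algorithm.

### 5.1 Reduction to Computing Keys

Build a balanced binary tree over the edges. At each node, store the upper hull of its vertices and the upper envelope of the lines of its edges. This takes $\tilde O(n)$ time. For any subchain, we can then find in polylogarithmic time the horizon line over it from a given point, its rightmost point on or above a given line, and its highest edge line at a given abscissa.

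By (V3) and binary search, the following operations also take polylogarithmic time:

- computing $L(q)\cap e_k$;
- computing $\varphi(X)$ for a subchain $X$, and hence any single $\varphi_k(q)$;
- finding the first or last edge of a subchain that meets $L(q)$, or that meets $R(q)$.

In particular, we get the minima and maxima of all the sets $N^\pm(g_i)$ in $\tilde O(n)$ time.

The tips $g_i,g_j$ with $i\le j$ guard $T$ iff they are partners and satisfy both conditions in (1). Together with $i\le j$, those conditions form a dominance relation in three dimensions. A range tree expresses this relation on $I\times J$ as a union of products $I_t\times J_t$ with $\sum_t(|I_t|+|J_t|)=\tilde O(n)$.

Each product is an instance of Subproblem 5, so Lemma 8 leaves us with $\tilde O(n)$ tests and duels on points. A test needs one key. By Lemma 7, a duel needs two keys and, if they are equal, the following lemma.

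**Lemma 12.** *Given tips $q<q'$ and an index $k$, we can find a true statement among $q\preceq_k^+q'$ and $q'\preceq_k^-q$ in polylogarithmic time.*

*Proof.* Let $\rho$ be the horizon line from $q'$ over $\{q\}\cup T[q,q']$. If $x\in L(q)\setminus L(q')$, then $xq'$ passes above $q$ and on or above $T$, so $x$ is on or above $\rho$. If no point of $T[v_0,q]$ is on or above $\rho$, it follows that $q\preceq_k^+q'$.

Otherwise, let $z$ be the rightmost such point. Then all of $L(q)\setminus L(q')$ is at or left of $z$, and $z<q$ because $h>0$. The tip $q'$ sees $z$, and $q$ is on or below $zq'$. By (V2), $q'$ sees every point left of $z$ that $q$ sees. So all of $L(q')\setminus L(q)$ is right of $z$.

If $z\le v_{k-1}$, then $q\preceq_k^+q'$. If $z\ge v_k$, then $q'\preceq_k^-q$. If $z\in e_k$, we decide by comparing the suffixes $L(q)\cap e_k$ and $L(q')\cap e_k$. ∎

### 5.2 Computing Keys

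**Fact 13** (Agarwal, Aronov, and Sharir [1]). *Any $m$ partially defined trivariate algebraic functions of constant complexity can be preprocessed in $O(m^{3+\varepsilon})$ expected time, so that their upper envelope can be evaluated at a query point in $O(\log^2m)$ time.*

**Lemma 14.** *For any $1\le b\le n$, after $\tilde O(nb^{2+\varepsilon})$ expected preprocessing time, the key of a tip with respect to any pivot can be computed in $\tilde O(n/b+b)$ time.*

*Proof.* Divide $T$ into blocks of $b$ consecutive edges, and consider a block $B=T[v_a,v_c]$. For $x$ in its interior, let $\ell^-(x)$ and $\ell^+(x)$ be the horizon lines from $x$ over $T[v_a,x]$ and over $T[x,v_c]$. As in Section 2.2, cut $B$ into $O(b)$ pieces on which both lines touch fixed vertices. For each piece $\pi$, define

$$\psi_\pi(s,q)=\sup\{\text{height of }\ell^-(x)\text{ at abscissa }s\ :\ x\in\pi,\ q\text{ strictly below }\ell^+(x)\}.$$

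This is a partial function of three real variables, of constant complexity. Build a balanced tree over the edges of $B$, and apply Fact 13 to the functions at each node. Over all blocks, this takes $\tilde O(nb^{2+\varepsilon})$ expected time.

(Degeneracies can be removed by symbolic perturbation. We need only the value of the envelope, and $\psi_\pi(s,q)$ is the limit of its values at nearby generic points whose dominant perturbation raises $q$.)

Now let the pivot be $g_i$, with abscissa $s$, and suppose that $v_i\le v_a<v_c\le q$. We show how to compute $\max_{e_k\subset B}\varphi_k(q)$ in polylogarithmic time.

First find the rightmost point $z$ of $B$ that $q$ sees. If $q$ is directly above $v_c$, then $z=v_c$. Otherwise, $z$ is the rightmost point of $B$ on or above the horizon line from $q$ over $T[v_c,q]$. The part of $B$ right of $z$ is hidden, and we evaluate $\varphi$ on it directly. If $z$ does not exist, we do this for all of $B$ and stop.

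Let $v_d$ be the last vertex at or left of $z$. By (V3), $q$ sees $T[v_d,z]$. It remains to handle $X=L(q)\cap T[v_a,v_d]$. Assume that $X$ is nonempty, and compute $x_0=\inf X$. Two observations eliminate the obstacles outside $B$.

- A point $x<v_d$ in the interior of $B$ is visible from $q$ iff $q$ is on or above $\ell^+(x)$. Indeed, in that case $xq$ passes through or above $v_d$, and then stays on or above the unobstructed segment $v_dq$.
- Symmetrically, a guard above $v_i$ that sees $x_0$ sees a point $x>x_0$ of $B$ iff it is on or above $\ell^-(x)$.

A guard that sees all of $X$ must see $x_0$. Therefore

$$\varphi(X)=\max\Big\{\varphi(\{x_0\}),\ \max_{\pi\subset T[v_a,v_d]}\psi_\pi(s,q)-y(v_i)\Big\},$$

where $y(v_i)$ is the $y$-coordinate of $v_i$. The inner maximum takes $O(\log b)$ envelope queries.

To obtain the key, process the $O(n/b)$ whole blocks between $v_i$ and $q$ in this way. Then compute $\varphi_k(q)$ individually for the edges of the last block attaining the largest value, and for the at most $2b$ edges outside whole blocks. ∎

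**Theorem 15.** *The discrete two-watchtower problem can be solved in $O(n^{5/3+\varepsilon})$ expected time.*

*Proof.* By Section 5.1 and Lemmas 4 and 14, the total expected time is

$$\tilde O\big(nb^{2+\varepsilon}+n^2/b+nb\big).$$

Set $b=\lceil n^{1/3}\rceil$. ∎

## 6 A Quadratic Lower Bound

We use the randomized form of SETH [13]: for every $\varepsilon>0$, there is a $k$ such that $k$-SAT on $N$ variables has no randomized $O(2^{(1-\varepsilon)N})$-time algorithm.

We go through the following relative of the strip-covering problems of Gajentaan and Overmars [12].

**Subproblem 16 (Chain covering).** *We are given the graph $U=g(W)$ of a continuous piecewise linear function on a closed interval, and open strips $\beta_i<U-c_iW<\alpha_i$ with distinct slopes $c_i$. Decide whether some point of the graph lies in no strip. The size of an instance is its number of edges and strips.*

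### 6.1 From Satisfiability to Chain Covering

The encoding of assignments by residues below goes back to Stockmeyer and Meyer [18].

**Lemma 17.** *Fix $k$ and $r$. Then $k$-SAT on $N$ variables reduces in $\tilde O(n)$ time to an instance of Subproblem 16 of size $n=O(N^k2^{(1+k/r)N/2})$, whose numbers are rationals with $O(\log n)$ bits.*

*Proof.* After padding, split the variables into $2r$ groups of size $t=N/(2r)$. Assign to the groups distinct primes in $[2^t,4^r2^t]$. Let $M$ be the product of the first $r$ primes and $M'$ the product of the others. Both are $\Theta(2^{N/2})$.

An integer grid point $(\xi,\eta)\in[0,M)\times[0,M')$ encodes an assignment as follows. For each of the first $r$ groups, reduce $\xi$ modulo its prime and read the last $t$ bits. For the other groups, use $\eta$. By the Chinese remainder theorem, every assignment is encoded by some grid point.

Consider a clause and the at most $k$ groups it involves. Let $\sigma'$ be the product of their primes that divide $M$, and $\sigma$ the product of those that divide $M'$. Modulo a prime dividing $\sigma'$, the integer $\sigma\xi+\sigma'\eta$ determines $\xi$. Modulo a prime dividing $\sigma$, it determines $\eta$. Hence this integer determines whether the clause is satisfied.

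The integer lies in a range of size $O(2^{(1+k/r)N/2})$. For each value $z$ in this range that falsifies the clause, create the line $\sigma\xi+\sigma'\eta=z$. The formula is satisfiable iff some grid point lies on none of the lines.

It remains to turn the grid into a chain. Let $K=\max(\sigma+\sigma')$ and $\delta=1/(20K)$. For each $\xi$, create an edge over $\xi-\delta\le W\le\xi+\delta$. It runs from $U=-1$ to $U=M'$ if $\xi$ is even, and in the opposite direction if $\xi$ is odd. Join consecutive edges by horizontal ones. Then create two kinds of strips:

- a horizontal strip for each component of $(-2,M'+1)\setminus\bigcup_{\eta=0}^{M'-1}[\eta-\delta,\eta+\delta]$;
- the strip $|\sigma W+\sigma'U-z|<1/2$ for each line.

Write each strip in the form of Subproblem 16. Add distinct positive amounts smaller than $\min\{1/K^2,\delta/(2M)\}$ to the slopes. This makes the slopes distinct, and it changes each $U-c_iW$ by at most $\delta/2$ on the chain.

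An uncovered point of the chain has $|W-\xi|\le\delta$ and $|U-\eta|\le2\delta$ for some grid point $(\xi,\eta)$. That grid point lies on no line, since otherwise the line's strip would cover the chain point, as $3K\delta<1/2$.

Conversely, suppose that $(\xi,\eta)$ lies on no line. Then $|\sigma\xi+\sigma'\eta-z|\ge1$ for every line. So the point with $U=\eta$ on the edge for $\xi$ avoids both kinds of strips. ∎

### 6.2 From Chain Covering to Watchtowers

**Lemma 18.** *An instance of Subproblem 16 of size $n$ can be transformed in $O(n\log n)$ time into a terrain with $O(n)$ edges and a height $h$, such that two towers of height $h$ can guard the terrain iff the chain has an uncovered point. Bit lengths grow by a constant factor.*

*Proof.* The idea is to confine each tower to its own copy of the chain. Two notches force the towers to choose the same point, and one further notch per strip keeps that point out of the strip.

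**Construction.** After an affine change of $W$ and a scaling of $U$, we may assume that $W$ ranges over $[1,1.01]$ and that $|g|,|g'|,|c_i|,|\alpha_i|,|\beta_i|\le0.01$.

Let $Y_0=1/1.01$, and let $G(Y)=Y\,g(1/Y)$ for $Y\in[Y_0,1]$. The function $G$ is piecewise linear, with $|G|\le0.01$ and $|G'|\le0.03$. Define

$$p(Y)=(G(Y)-Y,\ Y),\qquad q(Y)=(G(Y)+Y,\ Y).$$

Let $\theta=\min\{0.01,\ \tfrac13\min_{i\ne j}|c_i-c_j|\}$ and $h=Y_0-\theta$.

The terrain has a descending *left ramp* $\{p(Y)-(0,h)\}$ and an ascending *right ramp* $\{q(Y)-(0,h)\}$, joined by flat ground at height $\theta$. The ramps have $0.98\le|x|\le1.01$, heights at most $0.02$, and absolute slopes at most $1.04$. We add three kinds of features.

- A short *first edge* ends at the top of the left ramp, and its line passes through $p(Y_0)$. Its slope exceeds 80. Symmetrically, a *last edge* starts at the top of the right ramp, and its line passes through $q(Y_0)$.
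- For $c=\pm\frac12$, we cut into the ground a *flat notch* with vertices $(c-\theta,\theta)$, $(c-0.9\theta,0)$, $(c+0.9\theta,0)$, $(c+\theta,\theta)$.
- For each strip, we cut a *V-notch* with vertices $(c_i+\theta(\alpha_i-1),\theta)$, $(c_i,0)$, $(c_i+\theta(\beta_i+1),\theta)$.

The notches are disjoint by the choice of $\theta$.

**The towers stand on the ramps.** Some tip must be on or above the line of the first edge. Only towers on that edge or on the left ramp qualify. A tip over the first edge can be replaced by $p(1)$. This point sees the first edge, and by (V1) it sees everything further right that the old tip saw. The right side is symmetric. So we may assume that the tips are $p(Y)$ and $q(Y')$ for some $Y,Y'$.

Every $p(Y)$ is on or above the lines of the first edge, of the left ramp's edges, and of the ground. If the notches were filled in, it would see all these parts by (V3). The same holds for $q(Y')$ on the right. Hence everything outside the notches is guarded, and a view into a notch can be blocked only by that notch.

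**The flat notches force $Y=Y'$.** Let $\mu_c(Y)=(G(Y)-c)/(Y-\theta)$. The ray from $p(Y)$ through the left rim $(c-\theta,\theta)$ reaches height 0 at abscissa $c-\theta\mu_c(Y)$. The ray from $q(Y')$ through the right rim reaches height 0 at abscissa $c-\theta\mu_c(Y')$. Both points are on the floor of the notch, because $|\mu_c|<0.6$.

Inside the notch, $p(Y)$ sees exactly the part from the first point rightward, and $q(Y')$ sees exactly the part from the second point leftward. So the notch is guarded iff $\mu_c(Y)\ge\mu_c(Y')$.

The derivative of $\mu_c$ has the sign of $c-G(Y)+G'(Y)(Y-\theta)$, which is the sign of $c$. Thus one flat notch is guarded iff $Y\ge Y'$, and the other iff $Y\le Y'$.

**The V-notches test the strips.** Let $Y=Y'$ and $W=1/Y$. The tip $p(Y)$ is on or above the line of the left wall of the $i$-th V-notch iff $(G(Y)-Y-c_i)/Y\ge\alpha_i-1$, that is, iff $g(W)-c_iW\ge\alpha_i$. Similarly, $q(Y)$ is on or above the line of the right wall iff $g(W)-c_iW\le\beta_i$.

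If either inequality holds, the corresponding tip sees the whole notch. If neither holds, the apex is hidden from both. So all V-notches are guarded iff $(W,g(W))$ lies in no strip. ∎

**Theorem 19.** *Assuming SETH, the continuous two-watchtower problem has no randomized $O(n^{2-\varepsilon})$-time word-RAM algorithm for any $\varepsilon>0$. This holds even for deciding whether a given height suffices, when all input numbers are rationals with $O(\log n)$ bits.*

*Proof.* Suppose that such an algorithm exists, with $\varepsilon<1$. Given $k$, choose $r\ge4k/\varepsilon$ and apply Lemmas 17 and 18. This solves $k$-SAT in time

$$N^{O(1)}\,2^{(1+k/r)(1-\varepsilon/2)N}\ \le\ N^{O(1)}\,2^{(1-\varepsilon/4)N}$$

for every $k$, contradicting SETH. ∎
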